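# A short proof of the RCD condition for warped products over a one-dimensional base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ketterer proved that an $N$-warped product of a one-dimensional base and a compact RCD fibre is $\mathrm{RCD}(KN,N+1)$ under natural conditions on the warping function $f$. We give a short direct proof. The hypotheses make $f$ itself a supersolution of the radial equation of every nonconstant eigenmode of the fibre. Hence the resolvent maps a dense set of functions to functions with bounded gradient. For these, Bochner's inequality follows from one computation and one cutoff argument.

## 1. The theorem

Let $B$ be a complete connected one-dimensional Riemannian manifold, that is, a circle or a closed, possibly unbounded, interval. Let $f:B\to[0,\infty)$ be locally Lipschitz and not identically zero. Let $(F,d_F,m_F)$ be a compact geodesic metric measure space, with $m_F$ finite and of full support.

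A Lipschitz curve $(r(t),x(t))$ in $B\times F$ is given the length
$$\int\sqrt{|\dot r|^2+f(r)^2|\dot x|^2}\,dt .$$
The *$N$-warped product* $X=B\times_f^N F$ is the resulting length space, with points at distance zero identified. It carries the measure
$$m=\mu\otimes m_F,\qquad d\mu=f^N\,dr .$$

**Theorem.** *Let $K,\kappa\in\mathbb R$ and $N\in[1,\infty)$. Assume:*

- **(H1)** *$f''+Kf\le0$ in the sense of distributions in the interior of $B$.*
- **(H2)** *$\partial_\nu f\ge0$ on $\partial B\setminus f^{-1}(0)$, where $\nu$ is the outer normal.*
- **(H3)** *$f'^2+Kf^2\le\kappa$ a.e., and $F$ is $\mathrm{RCD}((N-1)\kappa,N)$. If $N=1$ and $\kappa>0$, then also $\operatorname{diam}F\le\pi/\sqrt\kappa$.*

*Then $X$ is $\mathrm{RCD}(KN,N+1)$.*

Taking $\kappa=K_F=\sup_B\{(Df)^2+Kf^2\}$, where $Df=|f'|$ a.e., gives Ketterer's main theorem [K25, Theorem 1.1] in full.

Our hypotheses are slightly weaker in two ways. First, $f$ need only be locally Lipschitz, so $\sinh$, $\cosh$ and $\exp$ are covered. Second, the diameter bound printed in [K25] for $N=1$ is $\pi\sqrt{(N-1)/K_F}=0$, while we allow $\pi/\sqrt{K_F}$. The converse [K25, Theorem 1.2] is a separate result and is not treated here.

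### Earlier work

Alexander and Bishop [AB] proved the analogue for Alexandrov spaces. For Ricci bounds, Bacher and Sturm [BS] treated cones over manifolds. Ketterer treated warped products with smooth fibres [K13], cones over RCD spaces [K15], and then the general case [K25]. The proof in [K25] is the only proof of the general case that I know.

That proof first assumes that $f$ is smooth and vanishes on $\partial B$, that $N>1$, that the curvature bound on the fibre is strict, and that $X$ is globally doubling. This case uses:

- the measure contraction property of $X$ from [CKS];
- the smooth-fibre theorem of [K13];
- Weyl's criterion for essential self-adjointness;
- heat kernel bounds on $X$.

The extra assumptions are then removed by Gromov–Hausdorff approximation, doubling of the base, globalization, and a separate Alexandrov-space argument for $N=1$.

### What is new

The contribution is the proof, which uses none of the ingredients just listed. It works directly on $X$, with the given nonsmooth $f$, for all $B$ and all $N\ge1$ at once. The new step is Lemma 3, an elementary estimate for an ordinary differential equation in which $f$ serves as a barrier. We apply it to resolvents. The resolvent of a dense set is automatically a core, so no question of self-adjointness arises.

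Separation of variables, the role of the spectral gap of $F$, and the warped Bochner formula all appear in [K15, K25]. We derive the form of that formula which we need. The passage from a gradient bound to Bochner's inequality across a small singular set follows an idea of Honda [H] for almost smooth spaces; see also [HS]. We prove that step too.

## 2. Definitions and quoted results

We use the same definition as [K25]. A metric measure space is $\mathrm{RCD}(K',N')$ if the following four conditions hold.

1. Balls of radius $R$ about some point have measure at most $Ce^{CR^2}$.
2. $W^{1,2}$ is a Hilbert space. We then write $\Gamma(u,w)=\langle\nabla u,\nabla w\rangle$ and $\Gamma(u)=\Gamma(u,u)$, and $L$ denotes the Laplacian.
3. (Sobolev-to-Lipschitz property.) Every $u\in W^{1,2}$ with $\Gamma(u)\le1$ has a $1$-Lipschitz representative.
4. For all $u\in D(L)$ with $Lu\in W^{1,2}$, and all $0\le\varphi\in D(L)$ with $\varphi,L\varphi\in L^\infty$,
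$$\frac12\int\Gamma(u)\,L\varphi\,dm\ \ge\ \int\Big(\Gamma(u,Lu)+K'\Gamma(u)+\frac{(Lu)^2}{N'}\Big)\varphi\,dm. \tag{1}$$

From now on $\Gamma$ and $L$ refer to $X$, and $\gamma$ and $\Delta$ are the corresponding objects on $F$. A prime on a function denotes $\partial_r$. Put
$$Z=f^{-1}(0),\qquad I=B\setminus Z,\qquad h=f'/f\ \text{ on }I .$$
The set $I$ contains the boundary points at which $f>0$. Functions in $\mathrm{Lip}_c(I)$, the Lipschitz functions with compact support in $I$, need not vanish at those points.

We quote three standard results.

**(A) Eigenfunctions of a compact RCD space.** The space $L^2(F)$ has an orthonormal basis of Lipschitz eigenfunctions $e_i$, with $\Delta e_i=-\lambda_ie_i$ (see [AHPT, Appendix]). If $q$ is a finite linear combination of them, then $\gamma(q)\in W^{1,2}(F)\cap L^\infty$ and
$$\tfrac12\Delta\gamma(q)\ \ge\ \gamma(q,\Delta q)+(N-1)\kappa\,\gamma(q)+\tfrac1N(\Delta q)^2 \tag{2}$$
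weakly, that is, against nonnegative test functions in $W^{1,2}(F)$ ([S, Lemma 3.2]; stated in this form in [JZ, §2.2]). Moreover,
$$\lambda_i=0\quad\text{or}\quad\lambda_i\ge N\kappa. \tag{3}$$
This is trivial if $\kappa\le0$. If $N>1$, it is Lichnerowicz's bound, obtained by integrating (2) with $q=e_i$. If $N=1$, it follows from the lower bound $\pi^2/(\operatorname{diam}F)^2$ for nonzero eigenvalues of compact $\mathrm{RCD}(0,N)$ spaces [JZ, Theorem 1.2].

**(B) Gradients on a warped product.** Let $\mathcal W$ consist of those $u\in L^2(m)$ for which $u(\cdot,x)$ is locally absolutely continuous on $I$ for a.e. $x$, $u(r,\cdot)\in W^{1,2}(F)$ for a.e. $r$, and
$$u'^2+f^{-2}\gamma(u)\in L^1(m). \tag{4}$$
Gigli and Han [GH, §3.2] prove that $W^{1,2}(X)\subset\mathcal W$ and that $|\nabla u|^2$ equals the expression in (4). They also prove that every $u\in\mathcal W$ with compact support in $I\times F$ belongs to $W^{1,2}(X)$. These facts need no curvature assumption. They are stated for intervals, and hold for circles because they are local.

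**(C) Cartesian products.** The Cartesian product of a compact interval and a rescaled copy of $F$ has the Sobolev-to-Lipschitz property. Indeed, products of $\mathrm{RCD}(K',\infty)$ spaces are $\mathrm{RCD}(K',\infty)$ [AGS, §5.1].

## 3. First-order facts

**Lemma 1.**

(a) *$Z\subset\partial B$, and $f$ is comparable to $d(\cdot,z)$ near each $z\in Z$.*

(b) *$h$ is bounded outside a compact subset of $B$.*

(c) *$h$ has locally bounded variation on $I$, and $h'\le-K-h^2$ as measures in the interior of $B$.*

*Proof.* By (H1), $f'+K\int f$ is locally nonincreasing. So $f'$ has locally bounded variation, and $f'(r+)\le f'(r-)$. Since $h'=f''/f-h^2$, we obtain (c).

Let $\mathrm{cs}$ and $\mathrm{sn}$ solve $y''+Ky=0$ with initial data $(1,0)$ and $(0,1)$. Fix $t_0>0$ with $\mathrm{sn}>0$ on $(0,t_0]$. Variation of constants and (H1) give
$$0\le f(r\pm t)\le f(r)\,\mathrm{cs}(t)\pm f'(r\pm)\,\mathrm{sn}(t)\qquad(0\le t\le t_0,\ r\pm t\in B). \tag{5}$$
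Taking $t=t_0$ bounds $|h|$ at distance at least $t_0$ from $\partial B$. This proves (b).

At an interior zero $z$ we have $f'(z-)\le0\le f'(z+)$. So both derivatives vanish, and $f=0$ near $z$ by (5). Since $B$ is connected and $f\not\equiv0$, there are no interior zeros. By (5) again, the inward derivative at a boundary zero must then be positive. This proves (a). ∎

In particular, $I\times F$ is an open dense subset of $X$ of full measure. By (b), $f$ grows at most exponentially. The projection $X\to B$ is $1$-Lipschitz, so the volume growth condition holds.

Fix $o\in B$ and define the cutoff functions
$$\chi_k(r)=\min\big\{1,\ (k\,d(r,Z)-1)^+,\ (k-d(r,o))^+\big\}\in\mathrm{Lip}_c(I),$$
where $d(r,\emptyset)=\infty$. On any compact subset of $I$ they equal $1$ for large $k$. We have $|\chi_k'|\le k$ a.e., and $|\chi_k'|\le1$ a.e. outside the set $\{d(\cdot,Z)\le2/k\}$. This set has $\mu$-measure $O(k^{-N-1})$, and $N\ge1$. Therefore
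$$\sup_k\int w^2\chi_k'^2\,dm<\infty\qquad\text{for every }w\in L^2(m)\cap L^\infty(m). \tag{6}$$

Set $\alpha=1+(N+1)|K|$. For $\lambda\ge0$ define
$$Q_\lambda(a,\eta)=\int_I\big(a'\eta'+(\alpha+\lambda f^{-2})\,a\eta\big)\,d\mu .$$
Let $H_\lambda$ be the Hilbert space of locally absolutely continuous functions $a$ on $I$ with $Q_\lambda(a,a)<\infty$.

**Lemma 2.**

(a) *$W^{1,2}(X)$ is a Hilbert space and equals $\mathcal W$. If $w\in\mathcal W$ is bounded, then $\chi_kw\rightharpoonup w$ weakly in $W^{1,2}(X)$.*

(b) *For $u,w\in W^{1,2}(X)$, write $u_i(r)=\int_Fu(r,\cdot)\,e_i\,dm_F$, and likewise $w_i$. Then*
$$\int\big(\Gamma(u,w)+\alpha uw\big)\,dm=\sum_iQ_{\lambda_i}(u_i,w_i). \tag{7}$$
*The space $\mathcal D$ of finite sums $\sum b_i(r)e_i(x)$ with $b_i\in\mathrm{Lip}_c(I)$ is dense in $W^{1,2}(X)$.*

(c) *$X$ has the Sobolev-to-Lipschitz property.*

*Proof.* (a) The norm is Hilbertian by (B). Let $w\in\mathcal W$ be bounded. By (B) and (6), the sequence $\chi_kw$ is bounded in $W^{1,2}(X)$, and it converges to $w$ in $L^2$. So $w\in W^{1,2}(X)$ and $\chi_kw\rightharpoonup w$. Truncation now gives $\mathcal W\subset W^{1,2}(X)$.

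(b) Formula (7) follows from (4) and Parseval's identity on $F$. Together with (a), it shows that $W^{1,2}(X)$ is the Hilbert sum of the spaces $H_{\lambda_i}e_i$.

It remains to see that $\mathrm{Lip}_c(I)$ is dense in $H_{\lambda_i}$. By truncation and (a), the compactly supported functions form a weakly dense, hence dense, subspace. Each of them is a limit of functions in $\mathrm{Lip}_c(I)$, because $f$ and $1/f$ are bounded on compact subsets of $I$.

(c) Suppose $\Gamma(u)\le1$. Let $J\subset I$ be a compact interval and $c=\max_Jf$. Then $u'^2+c^{-2}\gamma(u)\le1$ on $J\times F$. By (B) for the constant warping function $c$, and by (C), $u$ has a representative on $J\times F$ with
$$|u(r,x)-u(s,y)|^2\le|r-s|^2+c^2d_F(x,y)^2 .$$
These representatives patch to a continuous function on $I\times F$. Subdividing a Lipschitz curve in $I\times F$ more and more finely, we see that the increment of $u$ along it is at most its warped length.

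Now take any Lipschitz curve in $B\times F$ with endpoints in $I\times F$. Project its base component onto $\{d(\cdot,Z)\ge\delta\}$, which is possible because $Z\subset\partial B$. For small $\delta$ this fixes the endpoints and increases the length by at most $O(\delta)$. Hence $u$ is $1$-Lipschitz on the dense set $I\times F$, and it extends to $X$. ∎

Only (1) remains to be proved.

## 4. The warping function is a barrier

Let $b\in\mathrm{Lip}_c(I)$ and $\lambda=\lambda_i$. By (7), $(\alpha-L)^{-1}(be_i)=ae_i$, where $a\in H_\lambda$ is the unique solution of
$$Q_\lambda(a,\eta)=\int b\eta\,d\mu\qquad\text{for all }\eta\in H_\lambda. \tag{8}$$
It follows that $a'$ is locally Lipschitz on $I$ and
$$(f^Na')'=f^N\big((\alpha+\lambda f^{-2})a-b\big),\qquad a'=0\ \text{ on }\partial B\cap I. \tag{9}$$

**Lemma 3.** *The functions $a$, $\sqrt\lambda\,a/f$ and $a'$ are bounded on $I$.*

*Proof.* **Step 1: $a$ is bounded.** Test (8) with $(\pm a-\|b\|_\infty)^+$. Since $\alpha\ge1$, this gives $|a|\le\|b\|_\infty$.

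**Step 2: if $\lambda>0$, then $a/f$ is bounded.** Let $0\le\eta\in\mathrm{Lip}_c(I)$. Integrate by parts, and use (H2), (H1) and (H3) in this order:
$$\int f'\eta'\,d\mu\ \ge\ -\int\eta\,(f^Nf')'\ \ge\ \int\Big(Kf-\frac{Nf'^2}{f}\Big)\eta\,d\mu\ \ge\ \int\Big((N+1)Kf-\frac{N\kappa}{f}\Big)\eta\,d\mu .$$
By (3) we have $\lambda\ge N\kappa$. Our choice of $\alpha$ therefore gives
$$Q_\lambda(f,\eta)\ \ge\ \int f\eta\,d\mu. \tag{10}$$

Choose $M>0$ with $|b|\le Mf$, and put $y=(a-Mf)^+$. Then $0\le y\le|a|$. Also $y'\in L^2(\mu)$. Indeed, $f'$ is bounded on compact subsets of $B$. Outside a large compact set, Lemma 1(b) gives $M|f'|\le CMf\le Ca$ on $\{y>0\}$.

By (8) and (10), $Q_\lambda(a-Mf,\chi_ky)\le0$. Expanding and dropping nonnegative terms,
$$\int\chi_ky^2\,d\mu\ \le\ -\int\chi_k'\,yy'\,d\mu\ \le\ \|y\chi_k'\|_{L^2(\mu)}\,\|y'\mathbf 1_{\{\chi_k<1\}}\|_{L^2(\mu)} .$$
The first factor on the right is bounded by (6), and the second tends to $0$. So $y=0$. The same argument applies to $-a$, and hence $|a|\le Mf$.

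**Step 3: $a'$ is bounded.** Since $a'$ is continuous on $I$, we need only consider the zeros of $f$ and the infinite ends of $B$.

Near a zero, let $r$ be the distance to it, so that $f$ is comparable to $r$. By (9) and Steps 1 and 2, $|(f^Na')'|\le Cr^{N-1}$. Thus $f^Na'$ has a limit as $r\to0$. The limit is $0$, because $\int a'^2f^N\,dr<\infty$ while $r^{-N}$ is not integrable at $0$. Hence $|f^Na'|\le Cr^N$, and $a'$ is bounded near the zero.

Far out on an infinite end, $b=0$ and $h$ is bounded. Put $E=a'^2-(\alpha+\lambda f^{-2})a^2$. By Steps 1 and 2, $E-a'^2$ is bounded. By (9),
$$E'=2h\big(\lambda f^{-2}a^2-Na'^2\big),\qquad\text{so}\qquad|E'|\le C(1+|E|).$$
By the mean value theorem, every unit interval contains a point where $|a'|\le2\|a\|_\infty$. Gronwall's inequality on each such interval bounds $E$, and hence $a'$, uniformly. ∎

## 5. Bochner's inequality where $f>0$

Fix $b\in\mathcal D$ and put
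$$u=(\alpha-L)^{-1}b,\qquad v=Lu=\alpha u-b,\qquad g=\Gamma(u),\qquad G=\Gamma(u,v)+KNg+\frac{v^2}{N+1}.$$
Since $u,v\in W^{1,2}(X)$, both $g$ and $G$ are integrable.

By Section 4, $u=\sum a_ie_i$ is a finite sum. We regard $u$, $v$ and
$$p=u',\qquad q=u/f$$
as locally Lipschitz maps from $I$ to the finite-dimensional span of the eigenfunctions involved. Then
$$g=p^2+\gamma(q).$$
**By Lemma 3, $g$ is bounded.** Here we use that $\gamma(e_i)=0$ when $\lambda_i=0$.

By (A) and polarization, $g$ is a finite sum of products of a locally Lipschitz function on $I$ and a function in $W^{1,2}(F)\cap L^\infty$. In particular $\chi_kg\in W^{1,2}(X)$ for every $k$.

**Lemma 4.** *If $0\le\varphi\in W^{1,2}(X)$ is bounded and has compact support in $I\times F$, then*
$$-\frac12\int\Gamma(g,\varphi)\,dm\ \ge\ \int G\varphi\,dm. \tag{11}$$

*Proof.* We estimate the two terms of $\Gamma(g,\varphi)=g'\varphi'+f^{-2}\gamma(g,\varphi)$ separately.

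*The base direction.* Write $\mathcal Lw=w''+Nhw'=f^{-N}(f^Nw')'$. Equation (9) says that $v=\mathcal Lu+f^{-2}\Delta u$. Thus
$$p'=v-Nhp-f^{-1}\Delta q,\qquad q'=p/f-hq. \tag{12}$$
So $p'$ and $q'$ have locally bounded variation. Differentiate the first identity, and expand $\mathcal L(fq)=\mathcal Lu$. This gives two identities between measures in $r$:
$$\begin{aligned}
\mathcal Lp&=v'-f^{-2}\Delta p+2hf^{-1}\Delta q-Nh'p,\\
\mathcal Lq&=v/f-f^{-2}\Delta q-2hq'-\big(h'+(N+1)h^2\big)q .
\end{aligned}$$
For a.e. fixed $x$, substitute them into
$$\tfrac12\mathcal Lg=p'^2+\gamma(q')+p\,\mathcal Lp+\gamma(q,\mathcal Lq).$$
The measure $h'$ appears with the continuous coefficient $-(Np^2+\gamma(q))\le0$, and $h'\le-K-h^2$. Since $\Gamma(u,v)=pv'+\gamma(q,v)/f$, we obtain $\frac12\mathcal Lg\ge G_1$, where
$$\begin{aligned}
G_1={}&\Gamma(u,v)+p'^2+\gamma(q')-f^{-2}\big(p\Delta p+\gamma(q,\Delta q)\big)+2hf^{-1}p\,\Delta q\\
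&-2h\,\gamma(q,q')+N(K+h^2)p^2+(K-Nh^2)\gamma(q).
\end{aligned}$$
At a point of $\partial B\cap I$ we have $p=0$ and $q'=-hq$. There (H2) gives
$$\tfrac12\partial_\nu g=-\frac{\partial_\nu f}{f}\,\gamma(q)\le0 .$$
Integration by parts in $r$ therefore yields
$$-\frac12\int_Ig'\varphi'\,d\mu\ \ge\ \int_IG_1\varphi\,d\mu\qquad\text{for a.e. }x. \tag{13}$$

*The fibre direction.* For a.e. fixed $r$, add the identity $\frac12\Delta p^2=p\Delta p+\gamma(p)$ to (2), and divide by $f^2$. Use $p/f=q'+hq$ and, from (H3), $\kappa f^{-2}\ge K+h^2$. This gives
$$-\frac12\int_Ff^{-2}\gamma(g,\varphi)\,dm_F\ \ge\ \int_FG_2\varphi\,dm_F, \tag{14}$$
where
$$G_2=f^{-2}\big(p\Delta p+\gamma(q,\Delta q)\big)+\gamma(q'+hq)+(N-1)(K+h^2)\gamma(q)+\tfrac1N(f^{-1}\Delta q)^2 .$$

*The sum.* Adding the two expressions,
$$G_1+G_2=\Gamma(u,v)+KNg+2\gamma(q')+p'^2+\tfrac1N\big(Nhp+f^{-1}\Delta q\big)^2 .$$
By (12), the last two terms equal $p'^2+\frac1N(v-p')^2$. This is at least $v^2/(N+1)$ by Cauchy–Schwarz. Hence $G_1+G_2\ge G$.

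Both $G_1$ and $G_2$ are bounded on the support of $\varphi$. Integrate (13) against $m_F$ and (14) against $\mu$, and add, to obtain (11). ∎

## 6. Proof of the theorem

Keep the notation of Section 5. Apply (11) with $\varphi=\chi_k^2g$. Since $\Gamma(g,\chi_k^2g)=\Gamma(\chi_kg)-g^2\chi_k'^2$, we get
$$\int\Gamma(\chi_kg)\,dm\ \le\ \int g^2\chi_k'^2\,dm+2\|g\|_{L^\infty}\|G\|_{L^1}.$$
As $g\in L^1\cap L^\infty$, the right side is bounded in $k$ by (6). Also $\chi_kg\to g$ in $L^2$. Therefore $g\in W^{1,2}(X)$.

Now let $0\le\varphi\in D(L)$ with $\varphi,L\varphi\in L^\infty$. Apply (11) to $\chi_k\varphi$, which converges weakly to $\varphi$ in $W^{1,2}(X)$ by Lemma 2(a). In the limit,
$$\frac12\int g\,L\varphi\,dm=-\frac12\int\Gamma(g,\varphi)\,dm\ \ge\ \int G\varphi\,dm .$$
This is (1) with $(K',N')=(KN,N+1)$, for every $u\in(\alpha-L)^{-1}\mathcal D$.

Finally, let $u\in D(L)$ be any function with $Lu\in W^{1,2}(X)$. By Lemma 2(b), choose $b_j\in\mathcal D$ with $b_j\to(\alpha-L)u$ in $W^{1,2}(X)$. Put $u_j=(\alpha-L)^{-1}b_j$. The resolvent is bounded from $L^2$ to $W^{1,2}$, so
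$$u_j\to u\quad\text{and}\quad Lu_j=\alpha u_j-b_j\to Lu\qquad\text{in }W^{1,2}(X).$$
Since $\varphi$ and $L\varphi$ are bounded, every term of (1) passes to the limit.

The other three conditions were verified in Section 3. Hence $X$ is $\mathrm{RCD}(KN,N+1)$. ∎
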